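# The conformal spectrum of high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda_k(n)$ be the supremum of the $k$-th volume-normalized Laplace eigenvalue $\bar\lambda_k$ in the conformal class of the round sphere $(S^n,g_0)$. We prove that the round metric is almost maximal for all eigenvalues at once: $\Lambda_k(n)\le(1+\varepsilon)\bar\lambda_{Ck}(g_0)$ for all $n$ and $k$, where $C$ depends only on $\varepsilon$. We also determine $\Lambda_k(n)$ up to an absolute factor, and find the asymptotically best constant in Korevaar's inequality on $S^n$. Finally, we show that in large dimensions $k$ equal spheres are optimal only for $k=1,2$.

## 1. Introduction

Write $\bar\lambda_k(g)=\lambda_k(g)\operatorname{Vol}(g)^{2/n}$, with $\lambda_0=0$, and
$$\Lambda_k(n)=\sup_{g\in[g_0]}\bar\lambda_k(g).$$
Let $\sigma_n$ and $\omega_n$ be the volumes of the unit $n$-sphere and the unit $n$-ball. Put $N_j=\binom{n+j}{n}+\binom{n+j-1}{n}$, and define $j=j(n,k)$ by $N_{j-1}\le k<N_j$. Then
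$$\bar\lambda_k(g_0)=j(j+n-1)\,\sigma_n^{2/n}.$$

### Known results

Colbois and El Soufi [CE] proved that
$$\Lambda_{k+1}(n)^{n/2}\ge\Lambda_k(n)^{n/2}+n^{n/2}\sigma_n. \tag{1}$$
Hence $\Lambda_k(n)$ is at least the value for $k$ equal disjoint spheres:
$$\Lambda_k(n)\ge n(k\sigma_n)^{2/n}. \tag{2}$$
Equality in (2) is known in the following cases.

* For $k=1$, it is due to Hersch [He] and El Soufi–Ilias [EI].
* For $k=2$, it is due to Nadirashvili [N] when $n=2$, and to Kim [Kim] in general. Earlier, Girouard–Nadirashvili–Polterovich [GNP] (odd $n$) and Petrides [P1] (all $n$) had proved it up to a factor tending to $1$ as $n\to\infty$.
* For $n=2$ and all $k$, it is due to Karpukhin–Nadirashvili–Penskoi–Polterovich [KNPP].

Equality for all $n,k$ is stated as a conjecture in [P2]. It cannot hold in that generality, since $g_0$ violates it when $k=n+2$ and $n\ge4$. This leaves open both the case of small $k$ and the true size of $\Lambda_k(n)$.

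For $n,k\ge3$, the only upper bounds I know are Korevaar's inequality $\Lambda_k(n)\le C(n)k^{2/n}$ [Kor] and its developments [GNY, Ha, Kok]. Their covering arguments give constants that grow exponentially with $n$. The right side of (2), by contrast, tends to $2\pi e$ for fixed $k$.

### New results

**Theorem A.** *For every $\varepsilon>0$ there is an integer $C_\varepsilon$ such that, for all $n\ge2$ and $k\ge1$,*
$$\bar\lambda_k(g_0)\le\Lambda_k(n)\le(1+\varepsilon)\,\bar\lambda_{C_\varepsilon k}(g_0). \tag{3}$$
*Moreover, there is an absolute constant $C$ such that, for all $n\ge2$ and $k\ge1$,*
$$\Lambda_k(n)\le\Big(1+C\min\{n,j(n,k)\}^{-1/4}\Big)\,\bar\lambda_k(g_0). \tag{4}$$

**Corollary.** *Let $n\to\infty$, with $k$ depending on $n$.*

1. *If $j\ge1$ is fixed and $N_{j-1}\le k=o(n^j)$, then $\Lambda_k(n)\to2\pi e\,j$. In particular, (2) is asymptotically sharp for all $k=o(n)$.*
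2. *If $\log k/\log n\to\infty$, then $\Lambda_k(n)/\bar\lambda_k(g_0)\to1$.*
3. *The best constant in Korevaar's inequality is asymptotic to Weyl's constant:*
$$\sup_k\Lambda_k(n)k^{-2/n}\sim4\pi^2\omega_n^{-2/n}\sim 2\pi n/e .$$

So the asymptotic statement of [P1] extends from $k=2$ to all $k=o(n)$. The exact statement of [Kim] does not extend even to $k=3$.

**Theorem B.** *There are $c>0$ and $n_0$ such that $\Lambda_3(n)^{n/2}\ge(3+c)\,n^{n/2}\sigma_n$ for $n\ge n_0$. Consequently, for $n\ge n_0$, equality holds in (2) if and only if $k\le2$.*

I do not make $n_0$ explicit, and I do not determine the exact value of $\Lambda_k(n)$ for any $n,k\ge3$.

The proof of Theorem A uses trial maps into a Hilbert space. Section 3 reduces the conformal problem to a Euclidean problem at a single scale, with almost no loss. Section 4 solves that problem for large $j$, and Section 5 for bounded $j$. Theorem B, proved in Section 6, rests on the fact that three spheres cannot be folded onto one another consistently, because a product of three reflections is not the identity.

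## 2. Trial maps

The letter $C$ denotes absolute constants, and $n$ is large unless stated otherwise. Stirling's formula gives
$$\sigma_n\sim\sqrt2\,(2\pi e/n)^{n/2},\qquad \omega_n\sim(\pi n)^{-1/2}(2\pi e/n)^{n/2}. \tag{5}$$
Thus the measure $\mathfrak m=dx/\sigma_n$ on $\mathbb R^n$ satisfies
$$\mathfrak m\le(n/2\pi e)^{n/2}dx,\qquad \mathfrak m(B_r)\le r^n. \tag{6}$$

Let $H$ be a real separable Hilbert space, $u$ a bounded $H$-valued map, and $\nu$ a finite measure, of mass $|\nu|$. Let $uu^*$ denote the operator $v\mapsto\langle u,v\rangle u$, and set $T(u,\nu)=\int uu^*\,d\nu$. For $\tau>0$ put
$$\mathcal E_\tau(u,\nu)=\operatorname{Tr}\big(T(u,\nu)-\tau\big)_+=\max_\Pi\Big(\int|\Pi u|^2d\nu-\tau\operatorname{rank}\Pi\Big),$$
where $\Pi$ ranges over orthogonal projections of finite rank. The second expression shows that $\mathcal E_\tau$ is monotone in $T$. We write $|\nabla u|^2=\sum_i|\partial_iu|^2$.

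**Lemma 1.** *Let $g\in[g_0]$ have volume one, and let $\mu$ be its volume measure in stereographic coordinates. Let $u:\mathbb R^n\to H$ be Lipschitz with compact support, and suppose $|u|=1$ on a Borel set $G$. Then*
$$\lambda_k(g)\big(\mu(G)-k\tau-\mathcal E_\tau(u,\mu|_G)\big)\le\Big(\int|\nabla u|^ndx\Big)^{2/n}.$$

*Proof.* Let $\phi_0,\dots,\phi_{k-1}$ be the first orthonormal eigenfunctions, and let $Pu=\sum_{l<k}\phi_l\int u\phi_l\,d\mu$. This map takes values in a subspace of dimension at most $k$. Let $\Pi$ be the projection onto that subspace. Then
$$\int|\nabla u|_g^2\,d\mu\ge\lambda_k\int|u-Pu|^2d\mu\ge\lambda_k\int_G(1-|\Pi u|^2)\,d\mu .$$
As in [EI], Hölder's inequality and conformal invariance bound the left side by $(\int|\nabla u|^ndx)^{2/n}$. ∎

## 3. Reduction to one scale

Let $A^s$ be the open $s$-neighbourhood of $A\subset\mathbb R^n$. Call a compactly supported measure $\nu$ with $|\nu|\le1$ **$(r,d)$-diffuse** if
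$$\nu(A)\le r^{-n}\,\mathfrak m(A^{dr})$$
for all compact sets $A$, or equivalently for all Borel sets. Smaller measures inherit this property. The image of such a measure under $x\mapsto x/r$ is $(1,d)$-diffuse.

**Proposition 2.** *Let $0<\varepsilon,d\le\frac12$ with $d^n\le\varepsilon$. Suppose that for every $(1,d)$-diffuse $\nu$ there is a Lipschitz map $u$ from $\mathbb R^n$ to a Hilbert space with*
$$|u|=1,\qquad|\nabla u|^2\le E,\qquad\mathcal E_\tau(u,\nu)\le\eta|\nu| .$$
*Then for every $k$,*
$$(1-3\varepsilon-2\eta-2k\tau)\,\Lambda_k(n)\le(C/\varepsilon)^{2/n}\Big(e^{4\varepsilon}E+\frac{C}{d^2\varepsilon^2}\Big)\sigma_n^{2/n}.$$

*Proof.* **Step 1: selecting scales.** Let $\nu$ have compact support, bounded density, and mass $d^n<|\nu|\le1$. For $i\in\mathbb Z$ put
$$r_i=e^{\varepsilon i},\qquad V_i(A)=r_i^{-n}\mathfrak m(A^{dr_i}).$$
Then $V_{i+1}\le V_i$, by Kneser's inequality $\mathfrak m(A^{ts})\le t^n\mathfrak m(A^s)$ for $t\ge1$. (For finite $A$, contract each Voronoi cell towards its centre. The general case follows by exhaustion.)

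Choose $i_0$ with $\nu\le r_{i_0}^{-n}\mathfrak m$, and put $A_i=\emptyset$ for $i\le i_0$. For $i>i_0$, let $A_i$ maximize $\nu(A)-V_i(A)$ among compact sets with $A_{i-1}\subset A\subset\operatorname{supp}\nu$. A maximizer exists because this functional is upper semicontinuous in the Hausdorff topology. We have:

* **(a)** $V_i(A_i)\le\nu(A_i)$. This follows by induction, comparing $A_i$ with $A_{i-1}$.
* **(b)** The restriction of $\nu$ to $\mathbb R^n\setminus A_i$ is $(r_i,d)$-diffuse. This is clear for $i\le i_0$. For $i>i_0$ and compact $A\subset\operatorname{supp}\nu\setminus A_i$, maximality gives $\nu(A)\le V_i(A_i\cup A)-V_i(A_i)\le V_i(A)$.

Since $V_i(\operatorname{supp}\nu)\to\mathfrak m(B_d)<|\nu|$, the set $A_i$ is nonempty for large $i$. Whenever it is nonempty, (a) gives $\nu(A_i)\ge\mathfrak m(B_d)$.

Put $W_i=A_i^{dr_i}$. Let $I$ be the first index such that
$$A_I\ne\emptyset\qquad\text{and}\qquad\nu(W_{I+2})\le(1+\varepsilon)\nu(W_I).$$
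It exists because $\nu(W_i)$ increases to a finite positive limit. For $i<I$ we have $\nu(W_i)\le\nu(W_{i+2})/(1+\varepsilon)$. Summing two geometric series and using (a),
$$\sum_{i\le I+2}r_i^{-n}\mathfrak m(W_i)\le\sum_{i\le I+2}\nu(W_i)\le\frac C\varepsilon\,\nu(W_I). \tag{7}$$

**Step 2: cutoffs.** Let
$$t_i=\min\Big\{1,\frac{\operatorname{dist}(\cdot,W_{i-1})}{d(r_i-r_{i-1})}\Big\},$$
with $t_i=1$ if $W_{i-1}$ is empty. Then $t_i=0$ on $W_{i-1}$, $t_i=1$ outside $W_i$, and $|\nabla t_i|\le C/(d\varepsilon r_i)$. Define
$$\xi_i=\sin(\tfrac\pi2t_{i-1})\cos(\tfrac\pi2t_i)\quad(i\le I+1),\qquad\zeta=t_{I+2}.$$
The function $\xi_i$ vanishes outside $W_i\setminus W_{i-2}$. So $\xi_i^2\nu$ is $(r_{i-2},d)$-diffuse by (b).

On $W_i\setminus W_{i-1}$, the only members of the family that can be nonzero are $\xi_i=\cos(\frac\pi2t_i)$ and $\xi_{i+1}=\sin(\frac\pi2t_i)$. Hence $\sum\xi_i^2\le1$, with equality on $W_I$.

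**Step 3: iteration.** Let $g$ and $\mu$ be as in Lemma 1. Choose a closed ball $B$ with $\mu(B)\ge1-\varepsilon$, and put $\nu^1=\mu|_B$.

As long as $|\nu^b|>d^n$, apply Steps 1 and 2 to $\nu^b$. This gives $I_b$, $W_i^b$, $\xi_i^b$ and $\zeta^b$. Let $\nu^{b+1}$ be the restriction of $\nu^b$ to the complement of $W^b_{I_b+2}$. Each round removes mass at least $\mathfrak m(B_d)$, so the process stops.

Set
$$G_b=(B\cap W^b_{I_b})\setminus\bigcup_{c<b}W^c_{I_c+2},\qquad G=\bigcup_bG_b,\qquad\chi_{b,i}=\xi^b_i\min_{c<b}\zeta^c,$$
where the empty minimum is $1$. The sets $G_b$ are disjoint and $\mu(G_b)=\nu^b(W^b_{I_b})$. By the choice of $I_b$,
$$\mu(G)\ge\frac{1-2\varepsilon}{1+\varepsilon}\ge1-3\varepsilon .$$

The function $\chi_{b,i}$ vanishes outside $U_b=W^b_{I_b+1}\setminus\bigcup_{c<b}W^c_{I_c+1}$. The sets $U_b$ are disjoint, $G_b\subset U_b$, and $\chi_{b,i}=\xi_i^b$ on $G_b$. It follows that:

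* $\sum\chi_{b,i}^2=1$ on $G$;
* the measure $\nu_{b,i}=\chi_{b,i}^2\,\mu|_G$ is $(r_{i-2},d)$-diffuse;
* the sets $\{\chi_{b,i}\ne0\}$, with $i$ of a fixed parity, are disjoint.

**Step 4: the trial map.** After rescaling, the hypothesis gives maps $u_{b,i}$ with
$$|u_{b,i}|=1,\qquad|\nabla u_{b,i}|^2\le Er_{i-2}^{-2},\qquad\mathcal E_\tau(u_{b,i},\nu_{b,i})\le\eta|\nu_{b,i}|.$$
Let $u=\bigoplus\chi_{b,i}u_{b,i}$, a finite orthogonal sum. Splitting it according to the parity of $i$ gives
$$T(u,\mu|_G)\le2\bigoplus T(u_{b,i},\nu_{b,i}),\qquad\text{so}\qquad\mathcal E_{2\tau}(u,\mu|_G)\le2\eta .$$

Let $\rho(x)$ be the largest $r_i^{-1}$ such that $x\in W_i^b$ for some $b$ with $i\le I_b+2$. Put $\rho(x)=0$ if there is none. Since $|u_{b,i}|=1$, almost everywhere
$$|\nabla u|^2=\sum_{b,i}\big(\chi_{b,i}^2|\nabla u_{b,i}|^2+|\nabla\chi_{b,i}|^2\big)\le\Big(e^{4\varepsilon}E+\frac C{d^2\varepsilon^2}\Big)\rho^2 .$$
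By (7), $\int\rho^nd\mathfrak m\le C\varepsilon^{-1}\sum_b\mu(G_b)\le C/\varepsilon$. Now apply Lemma 1 with $2\tau$ in place of $\tau$. ∎

## 4. Gaussian trial maps and the proof of (4)

Define $\psi_x\in L^2(\mathbb R^n)$ by $\psi_x(y)=(2/\pi)^{n/4}e^{-|y-x|^2}$. Then
$$\langle\psi_x,\psi_{x'}\rangle=e^{-|x-x'|^2/2}.$$
So $x\mapsto\psi_x$ is a $1$-Lipschitz map into the unit sphere. In any dimension, put $\mathcal Tf=\int f(x)\,\psi_x\psi_x^*\,dx$. For operators, $\|\cdot\|_q$ denotes the Schatten norm.

**Proposition 3.** *Let $n\geq1$, $a>0$ and $q>1$. If $0\le f\le\big(2\pi e\,a(1+a)\big)^{-n/2}$ and $\int f\le1$, then*
$$\operatorname{Tr}(\mathcal Tf)^q\le\big((1+a)^q-a^q\big)^{-n}\int f .$$

The proof combines an inequality of King [King] with the rotation argument of Lieb [L], in a central limit form as in [GN]. For related results on quantum Gaussian channels, see [DTG].

*Proof.* **Step 1: tensorization.** King's inequality states that, for positive trace class operators $R_i$ and $A_i$,
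$$\Big\|\sum R_i\otimes A_i\Big\|_q\le\Big\|\sum\|A_i\|_qR_i\Big\|_q .$$
To see this, normalize $\|A_i\|_q=1$. Let $R$ be the row $(R_1^{1/2},R_2^{1/2},\dots)$, and put $B=R\otimes1$ and $A=\operatorname{diag}(1\otimes A_i)$. The Lieb–Thirring trace inequality gives
$$\operatorname{Tr}(BAB^*)^q\le\operatorname{Tr}\big((B^*B)^qA^q\big)=\operatorname{Tr}(R^*R)^q=\operatorname{Tr}\Big(\sum R_i\Big)^q .$$

Let $F\ge0$ be integrable on $\mathbb R\times\mathbb R^{n-1}$. Approximating $F$ by step functions, we obtain
$$\|\mathcal TF\|_q\le\big\|\mathcal T\big(x\mapsto\|\mathcal TF(x,\cdot)\|_q\big)\big\|_q. \tag{8}$$
Hence an inequality $\|\mathcal Tf\|_q\le M\|f\|_p$ for $f\ge0$ on $\mathbb R$ implies the same inequality on $\mathbb R^n$ with constant $M^n$.

**Step 2: Gaussians are extremal on $\mathbb R$.** Fix $1<p<\infty$. Let $M$ be the supremum of $\|\mathcal Tf\|_q/\|f\|_p$ over centred Gaussians.

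Let $w=e^{-\delta x^2}$. The operator $Sf=\mathcal T(wf)$ is compact from $L^p$ to the Schatten class, since its kernel $w(x)\psi_x\psi_x^*$ is in the Bochner space $L^{p'}$. Therefore
$$M_\delta=\max\{\|Sf\|_q:\ f\ge0,\ \|f\|_p=1\}$$
is attained. The set $\mathcal M$ of maximizers is compact in $L^p$: a weak limit of maximizers is a maximizer, so it has norm one and the convergence is strong.

Let $f\in\mathcal M$. Choose $Y\ge0$ with $\|Y\|_{q'}=1$ and $\operatorname{Tr}(YSf)=M_\delta$. By duality, the function $w(x)\langle Y\psi_x,\psi_x\rangle$ has $L^{p'}$ norm at most $M_\delta$. The equality case of Hölder's inequality then gives
$$M_\delta f^{p-1}=w\,\langle Y\psi_x,\psi_x\rangle\le w. \tag{9}$$

Put $F(x,y)=f(\frac{x+y}{\sqrt2})f(\frac{x-y}{\sqrt2})$ and $f_1(x)=\|F(x,\cdot)\|_p$. By rotation invariance and (8),
$$M_\delta^2=\big\|\mathcal T\big(w(x)w(y)F\big)\big\|_q\le M_\delta\|Sf_1\|_q .$$
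Thus $f_1\in\mathcal M$. If $X,X'$ are independent with density $f^p$, then $f_1^p$ is the density of $(X+X')/\sqrt2$.

Iterate this operation. By (9), $X$ has finite variance and the means $2^{l/2}\,\mathbb EX$ of the iterates are bounded, so $\mathbb EX=0$. By the central limit theorem and compactness, $\mathcal M$ contains a centred Gaussian. Hence $M_\delta\le M$. Letting $\delta\to0$ gives $\|\mathcal Tf\|_q\le M\|f\|_p$ for all integrable $f\ge0$.

**Step 3: the constant.** Let $\gamma_b$ be the centred normal density of variance $b(1+b)$. The kernel of $\mathcal T\gamma_b$ is proportional to
$$\exp\Big(-\frac{(y-y')^2}2-\frac{(y+y')^2}{2(1+2b)^2}\Big).$$
By Mehler's formula its eigenvalues are $(1-z)z^l$ for $l\ge0$, where $z=b/(1+b)$. Thus
$$\operatorname{Tr}(\mathcal T\gamma_b)^q=\frac{(1-z)^q}{1-z^q}=\frac1{(1+b)^q-b^q}.$$

Write $z=e^{-2s}$, so that $\sqrt{b(1+b)}=1/(2\sinh s)$. Then $\|\mathcal T\gamma_b\|_q/\|\gamma_b\|_p$ is a constant multiple of $(\sinh s)^{1/p}(\sinh qs)^{-1/q}$. Its derivative has the sign of $\frac{\tanh qs}{\tanh s}-p$, and $\frac{\tanh qs}{\tanh s}$ decreases from $q$ to $1$. So we can choose $p\in(1,q)$ for which the maximum is at $b=a$.

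Let $\gamma=\gamma_a^{\otimes n}$. Jensen's inequality gives
$$\|\gamma\|_p^p\ge e^{(p-1)\int\gamma\log\gamma}=\big(2\pi e\,a(1+a)\big)^{-(p-1)n/2}.$$
Hence the function $f$ in the statement satisfies $\|f\|_p^p\le\|\gamma\|_p^p\int f$. By Steps 1 and 2,
$$\operatorname{Tr}(\mathcal Tf)^q\le\Big(\int f\Big)^{q/p}\operatorname{Tr}(\mathcal T\gamma)^q .$$
Since $q>p$ and $\int f\le1$, the proposition follows. ∎

**Proof of (4).** Let $j=j(n,k)$ and $m=\min\{n,j\}$. Assume first that $m\ge m_0$, a large absolute constant. Set
$$\varepsilon=m^{-1/4},\qquad a=(1+\varepsilon)\frac jn,\qquad L^2=na(1+a),\qquad\tau=\frac\varepsilon k,\qquad u(x)=\psi_{Lx}.$$
Then $|\nabla u|^2\le E:=nL^2\le(1+\varepsilon)^2j(j+n)$.

Put $z=a/(1+a)$ and $z_0=j/(n+j)$, and define $q$ by $z^q=z_0$. Concavity of the logarithm gives $1<q\le1+\varepsilon$. Also
$$k\le2\binom{n+j}j\le2z^{-j}(1-z)^{-n}.$$

Let $\Omega$ be any set with $\mathfrak m(\Omega)\le1$. By (6), Proposition 3 applies to the image of $\mathfrak m|_\Omega$ under $x\mapsto Lx$. Since $(t-\tau)_+\le\tau^{1-q}t^q$,
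$$\mathcal E_\tau(u,\mathfrak m|_\Omega)\le\frac2\varepsilon\Big(\frac z{z_0}\Big)^j\Big(\frac{1-z}{1-z_0}\Big)^n\mathfrak m(\Omega)=\frac2\varepsilon\,\frac{(1+\varepsilon)^j}{(1+\varepsilon z_0)^{n+j}}\,\mathfrak m(\Omega).$$
The logarithm of the last fraction equals
$$-\frac{nj}{n+j}\int_0^\varepsilon\frac{t\,dt}{(1+t)(1+tz_0)}\le-\frac{m\varepsilon^2}{16}=-\frac{\sqrt m}{16}.$$
So, if $m_0$ is large,
$$\mathcal E_\tau(u,\mathfrak m|_\Omega)\le\varepsilon\,\mathfrak m(\Omega). \tag{10}$$

Now put $d=\sqrt\varepsilon/L$, and let $\nu$ be $(1,d)$-diffuse. For a projection $\Pi$ of finite rank, the function $h=|\Pi u|$ is $L$-Lipschitz and tends to zero at infinity. Choose a set $\Omega$ with $\mathfrak m(\Omega)=|\nu|$ on which $h$ takes its largest values. For $t>0$, diffuseness gives
$$\nu\{h>t+Ld\}\le\min\big\{|\nu|,\mathfrak m\{h>t\}\big\}=\mathfrak m(\Omega\cap\{h>t\}).$$
Together with (10), this yields
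$$\int h^2d\nu\le2\int_\Omega h^2d\mathfrak m+2L^2d^2|\nu|\le2\tau\operatorname{rank}\Pi+4\varepsilon|\nu| .$$
Thus $\mathcal E_{2\tau}(u,\nu)\le4\varepsilon|\nu|$.

Finally, $(d\varepsilon)^{-2}=E/(n\varepsilon^3)\le\varepsilon E$ and $(C/\varepsilon)^{2/n}\le1+C\varepsilon$. Proposition 2 now gives (4) for $m\ge m_0$.

If $n\ge m_0>j$, monotonicity in $k$ and the case $j=m_0$ give $\Lambda_k(n)\le Cn\sigma_n^{2/n}\le C\bar\lambda_k(g_0)$. For the finitely many $n<m_0$, (4) follows from Korevaar's inequality and Weyl's law for $g_0$. ∎

## 5. Polynomially many eigenvalues

For bounded $j$, Gaussian maps lose a constant factor. We use instead the $j$-th tensor power of a unit vector field adapted to the measure. In Lemma 4 and Proposition 5, fix $j\ge1$ and $0<\varepsilon\le\frac1{20}$.

The next lemma is in the spirit of the extraction of dense caps in [AR].

**Lemma 4.** *There is $\kappa=\kappa(j,\varepsilon)\in(0,1)$ with the following property. Let $\beta\ge1$, and let $\Pi$ be a projection on $H^{\otimes j}$ of rank at most $\kappa\beta^j$. Let $\pi$ be a probability measure on the set of unit vectors $\theta\in H$ with $|\Pi\theta^{\otimes j}|\ge\varepsilon$. Then some cap $\{\langle\theta,v\rangle\ge\kappa\}$, with $|v|=1$, has mass at least $\kappa e^{-2\beta}$.*

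*Proof.* Choose $c\in H$ maximizing $\int e^{\beta\langle c,\theta\rangle-\beta|c|^2/2}d\pi$. A maximizer exists because this function is weakly sequentially upper semicontinuous and tends to zero at infinity.

Let $\mathbb E$ denote expectation for the probability measure $\pi'$ proportional to $e^{\beta\langle c,\theta\rangle}\pi$, and put $Z=\theta-c$. Comparing $c$ with $c+v/\beta$ gives
$$\mathbb Ee^{\langle v,Z\rangle}\le e^{|v|^2/(2\beta)}\qquad(v\in H).$$
Hence $\mathbb EZ=0$, so $|c|\le1$ and $|Z|\le2$. The same bound gives $\mathbb E\langle Z,Z'\rangle^{2j}\le C_j\beta^{-j}$ for an independent copy $Z'$, with $C_j$ depending only on $j$.

This last expectation is the squared Hilbert–Schmidt norm of $T(Z^{\otimes j},\pi')$. Therefore, if $\kappa$ is small,
$$\mathbb E|\Pi Z^{\otimes j}|^2\le(C_j\kappa)^{1/2}\le\varepsilon^2/4 .$$
Since $|\theta^{\otimes j}-Z^{\otimes j}|\le j2^{j-1}|c|$, it follows that $|c|\ge\varepsilon/(j2^j)$. We may assume this is at least $2\kappa$.

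Take $v=c/|c|$. Then $\langle\theta,v\rangle\le1$ has mean at least $2\kappa$, so the cap has $\pi'$-mass at least $\kappa$. Finally, $\pi'\le e^{2\beta}\pi$. ∎

Applying the lemma repeatedly to the uncovered part, we see that $\lceil\kappa^{-1}e^{2\beta}\rceil$ such caps cover at least half of $\pi$.

**Proposition 5.** *There are $c>0$ and $n_1$, depending on $j$ and $\varepsilon$, such that*
$$\Lambda_k(n)\le(1+C\varepsilon)\,jn\,\sigma_n^{2/n}\qquad\text{for }n\ge n_1\text{ and }k\le cn^j .$$

*Proof.* Put $\beta=\delta n$ and $\tau=1/(\kappa\beta^j)$, where $\delta=\delta(j,\varepsilon)>0$ is chosen below. We verify the hypothesis of Proposition 2 with $d=\varepsilon$.

Let $\nu$ be $(1,\varepsilon)$-diffuse. If $|\nu|\le\tau$, a constant map has $\mathcal E_\tau=0$. So assume $|\nu|>\tau$, and put $\bar\nu=\nu/|\nu|$.

The map $\Psi(x)=\varepsilon^{-1}\psi_{\varepsilon x}$ into $H=L^2(\mathbb R^n)$ is $1$-Lipschitz, and $|\Psi|=1/\varepsilon$. The formula for $\langle\psi_x,\psi_{x'}\rangle$ shows that
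$$|\Psi(x)-\Psi(x')|\le2\quad\Longrightarrow\quad|x-x'|\le(1+\varepsilon)|\Psi(x)-\Psi(x')|. \tag{11}$$
For a compact convex set $K\subset H$ with nearest point projection $p_K$, set
$$y_K=\Psi-p_K\circ\Psi,\qquad\theta_K=y_K/|y_K|,\qquad F_K=\{|y_K|\ge1-4\varepsilon\}.$$
The map $y_K$ is $1$-Lipschitz, because $\mathrm{id}-p_K$ is.

**Choosing $K$.** We look for $K$ such that
$$\mathcal E_\tau(\theta_K^{\otimes j},\bar\nu|_{F_K})\le2\varepsilon. \tag{12}$$
Start with $K=\{0\}$. If (12) fails, let $\Pi$ be the spectral projection of the corresponding operator $T$ onto $(\tau,\infty)$. Its rank is at most $1/\tau$, and $|\Pi\theta_K^{\otimes j}|\ge\varepsilon$ on a subset of $F_K$ of $\bar\nu$-mass at least $\varepsilon$.

By Lemma 4, there are at most $\lceil\kappa^{-1}e^{2\beta}\rceil$ unit vectors $v_l$ such that $\max_l\langle\theta_K,v_l\rangle\ge\kappa$ on a subset of $F_K$ of mass at least $\varepsilon/2$. Replace $K$ by
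$$K+\operatorname{conv}\{0,\tfrac\kappa2v_1,\tfrac\kappa2v_2,\dots\}.$$
The function $|y_K|^2$ does not increase anywhere. On that subset it decreases by at least $\kappa^2/4$, since $|y_K|\ge\frac12$ there. Initially $\int|y_K|^2d\bar\nu=\varepsilon^{-2}$. Hence (12) holds after at most $J=8\varepsilon^{-3}\kappa^{-2}$ steps.

**Most of the mass lies in $F_K$.** Every point of a polytope contained in the unit ball lies within $\ell^{-1/2}$ of an average of $\ell$ vertices, by Maurey's argument of sampling the vertices independently. Apply this to each summand of $K$, with $\ell=\lceil(J/\varepsilon)^2\rceil$. It follows that $K$ is covered by $e^{C_1\beta}$ closed balls of radius $\varepsilon$, where $C_1$ depends only on $j$ and $\varepsilon$.

So $\mathbb R^n\setminus F_K$ is covered by $e^{C_1\beta}$ preimages under $\Psi$ of balls of radius $1-3\varepsilon$. By (11), the $\varepsilon$-neighbourhood of each preimage has diameter at most $2(1-\varepsilon)$. Diffuseness, the isodiametric inequality and (6) give
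$$\bar\nu(\mathbb R^n\setminus F_K)\le\tau^{-1}e^{C_1\beta}(1-\varepsilon)^n .$$
Choose $\delta=\varepsilon/(2C_1)$. Then the right side is at most $\varepsilon$ for large $n$.

**The map.** Put
$$\alpha=\frac\pi2\min\Big\{1,\frac{(|y_K|-1+5\varepsilon)_+}{\varepsilon}\Big\},\qquad u=(\sin\alpha)\,\theta_K^{\otimes j}\oplus\cos\alpha .$$
Then $|u|=1$, and
$$|\nabla u|^2=j\sin^2\!\alpha\,|\nabla\theta_K|^2+|\nabla\alpha|^2\le\frac{jn}{(1-5\varepsilon)^2}+\frac C{\varepsilon^2}.$$
On $F_K$ we have $u=\theta_K^{\otimes j}\oplus0$. Hence $\mathcal E_\tau(u,\nu)\le|\nu|\,\mathcal E_\tau(u,\bar\nu)\le3\varepsilon|\nu|$. Proposition 2 gives the result for $k\le\varepsilon/\tau=\varepsilon\kappa\delta^jn^j$. ∎

**Proof of (3).** Given $\varepsilon>0$, choose $m_1$ so that the factor in (4) is at most $1+\varepsilon$ when $n,j\ge m_1$. By Proposition 5, there are $c>0$ and $n_1\ge m_1$ such that
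$$\Lambda_k(n)\le(1+\varepsilon)\,jn\,\sigma_n^{2/n}\qquad\text{whenever }j<m_1,\ n\ge n_1,\ k\le cn^j .$$
Let $j=j(n,C_\varepsilon k)$, with $C_\varepsilon$ large. There are three cases.

* If $n\ge n_1$ and $j\ge m_1$, use $\Lambda_k\le\Lambda_{C_\varepsilon k}$ and (4).
* If $n\ge n_1$ and $j<m_1$, then $C_\varepsilon k<N_j\le2(2n)^j$. So $k\le cn^j$, and the displayed bound applies.
* If $n<n_1$, use Korevaar's inequality and Weyl's law for $g_0$. ∎

**Proof of the Corollary.** Part 1 follows from Proposition 5, (5) and the lower bound $\Lambda_k(n)\ge\bar\lambda_k(g_0)$. Part 2 follows from (4), because $k<2(2n)^j$ forces $j\to\infty$.

For part 3, observe that
$$k\ge\binom{n+j-1}n\ge\frac{(j(j+n-1))^{n/2}}{n!},\qquad n!\,\sigma_n\omega_n=2(2\pi)^n .$$
Thus $\bar\lambda_k(g_0)\le4\pi^2\omega_n^{-2/n}(2k)^{2/n}$. The upper bound follows from (3), since $(2C_\varepsilon)^{2/n}\to1$. The lower bound is Weyl's law. ∎

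## 6. The third eigenvalue

We begin with a standard observation (compare [CdV]).

**Lemma 6.** *Let $\Omega\subset S^n$ be a Lipschitz domain. Let $g$ be conformal to $g_0$, with a positive continuous factor on $\overline\Omega$. Then the Neumann eigenvalues satisfy $\bar\lambda_k(\Omega,g)\le\Lambda_k(n)$.*

*Proof.* Extend $g$ to $S^n$ and multiply it by $t^2$ outside $\Omega$, where $t\to0$. Let $Q_t$ be the new Dirichlet form. By the Poincaré inequality, the new squared $L^2$ norm of a function $f$ is at most
$$(1+O(t^2))\int_\Omega f^2dv_g+O(t^2)\,Q_t(f).$$
Restrict to functions that are orthogonal on $\Omega$ to the first $k$ Neumann eigenfunctions. The max–min principle shows that the new $k$-th eigenvalue is at least $\lambda_k(\Omega,g)-o(1)$. The volume tends to that of $\Omega$. Finally, mollifying the conformal factor changes the eigenvalue and the volume arbitrarily little. ∎

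For a positive weight $w$ on a planar domain, let $\lambda_k(w)$ be the Neumann eigenvalues of the quotient $\int|\nabla\phi|^2w/\int\phi^2w$. Put $\mathcal H(w)=-\int w\log w$. Three infinitely distant standard Gaussians of equal mass have $\lambda_3=1$ and $\mathcal H=\log(6\pi e)$. The next proposition improves on this configuration.

**Proposition 7.** *There are a bounded connected Lipschitz domain $D\subset\mathbb R^2$ and a positive Lipschitz probability density $w$ on $\overline D$ such that $\lambda_3(w)>1$ and $\mathcal H(w)>\log(6\pi e)$.*

*Proof.* After a slight contraction, it suffices to obtain $\lambda_3(w)\ge1$ together with the strict entropy inequality.

**The weight.** Let $p_1,p_2,p_3$ be the vertices of an equilateral triangle of side $2R$ centred at $0$. All asymptotics below are for $R\to\infty$. Let $D=\bigcup_iB(p_i,2R)$, and divide it into the Voronoi cells $D_i$ of the points $p_i$.

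In $D_i$ use the coordinate $x$ centred at $p_i$. With $e_{il}=(p_l-p_i)/(2R)$,
$$D_i=\{|x|<2R,\ \ x\cdot e_{il}<R\text{ for }l\ne i\}.$$
Let $v_i$ be a unit vector orthogonal to $p_i$, and let $c>0$ be an absolute constant chosen below. Put
$$\gamma=\frac{e^{-|x|^2/2}}{2\pi},\qquad\delta=\frac{Re^{-R^2/2}}{\sqrt{2\pi}},\qquad S_i=\sum_{l\ne i}e_{il}e_{il}^*,\qquad B_i=S_i+3c\,v_iv_i^*-c\,\mathrm{Id}.$$
Thus $\operatorname{Tr}S_i=2$ and $\operatorname{Tr}B_i=2+c$. On $D_i$ define
$$\tilde w=(1+\delta P_i)\gamma,\qquad P_i=\tfrac12(x\cdot B_ix-\operatorname{Tr}B_i).$$
This weight is positive for large $R$. By symmetry it is continuous across the walls between the cells.

The two half-planes removed to form $D_i$ overlap only where $|x|\ge2R/\sqrt3$. One-dimensional Gaussian tail estimates therefore give
$$\int_{D_i^c}\gamma=o(\delta),\qquad\int_{D_i^c}xx^*\gamma=\delta S_i+o(\delta),\qquad\int_{\partial D_i}\gamma=O(\delta/R). \tag{13}$$
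We also use the identities $\int_{\mathbb R^2}P_i\gamma=0$ and $\int_{\mathbb R^2}P_i\,xx^*\gamma=B_i$.

**Entropy.** These formulas give
$$\int_{D_i}\tilde w=1+o(\delta),\qquad\int_{D_i}|x|^2\tilde w=2+c\delta+o(\delta),\qquad\int_{D_i}\tilde w\log(1+\delta P_i)=o(\delta).$$
So $w=\tilde w/\int_D\tilde w$ satisfies
$$\mathcal H(w)=\log(6\pi e)+\tfrac12c\delta+o(\delta).$$

**The quadratic form on one cell.** Let $\phi\in H^1(D)$ satisfy the three conditions $\int_{D_i}\phi\gamma=0$. It remains to prove that $\int_D(|\nabla\phi|^2-\phi^2)\tilde w\ge0$.

On $D_i$, write $\phi=b_i\cdot x+f_i$ with $\int_{D_i}\nabla f_i\,\gamma=0$. Then $\int_{D_i}f_i\gamma=O(\delta|b_i|)$. Put
$$\|f\|^2=\int_{D_i}(|\nabla f|^2+f^2)\gamma,\qquad Q_i(f)=\int_{D_i}(|\nabla f|^2-f^2)\gamma .$$

We use an inequality of Cordero-Erausquelin, Fradelizi and Maurey [CFM]. For the standard Gaussian measure restricted to a convex domain, if $f$ and $\nabla f$ have mean zero, then
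$$\int f^2\gamma\le\tfrac12\int|\nabla f|^2\gamma .$$
For completeness, here is the argument. Solve $\Delta U-x\cdot\nabla U=f$ with Neumann conditions, and let $a$ be the mean of $\nabla U$. The Bochner–Reilly formula and the Gaussian Poincaré inequality give $\int f^2\gamma\ge\int(|\nabla^2U|^2+|\nabla U|^2)\gamma\ge2\int|\nabla U-a|^2\gamma$. Now apply Cauchy–Schwarz to $\int f^2\gamma=-\int\nabla f\cdot(\nabla U-a)\gamma$.

In our setting this inequality yields
$$Q_i(f_i)\ge\tfrac13\|f_i\|^2-O(\delta^2)|b_i|^2 .$$

The outer unit normal $\mathbf n$ of $D_i$ satisfies $x\cdot\mathbf n\ge R$. Integrating $\operatorname{div}(xf^2\gamma)\le(2f^2+|\nabla f|^2)\gamma$ gives
$$R\int_{\partial D_i}f^2\gamma\le2\|f\|^2. \tag{14}$$
By (13) and (14), the linear term and the cross term satisfy
$$Q_i(b_i\cdot x)=\delta\,b_i\cdot S_ib_i+o(\delta)|b_i|^2,$$
$$Q_i(b_i\cdot x,f_i)=\int_{\partial D_i}(b_i\cdot\mathbf n)f_i\gamma=O(R^{-1})\sqrt\delta\,|b_i|\,\|f_i\| .$$
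Since $|P_i|=O(R^2)$ on $D_i$, we also have
$$\delta\int_{D_i}P_i(|\nabla\phi|^2-\phi^2)\gamma=-\delta\,b_i\cdot B_ib_i+o(1)\big(\delta|b_i|^2+\|f_i\|^2\big).$$
Adding these estimates,
$$\int_{D_i}(|\nabla\phi|^2-\phi^2)\tilde w\ge(c-o(1))\,\delta|b_i|^2+\big(\tfrac13-o(1)\big)\|f_i\|^2-3c\,\delta(b_i\cdot v_i)^2. \tag{15}$$

**The three reflections.** Parametrize the wall between $D_i$ and $D_l$ by $\frac12(p_i+p_l)+st$, where $t\perp e_{il}$ is a unit vector. The two traces of $\phi$ agree there, so
$$f_l-f_i=R\,(b_i+b_l)\cdot e_{il}+s\,(b_i-b_l)\cdot t .$$
For $|s|\le1$ we have $\gamma\ge\delta/(CR)$. Let $\rho_{il}$ be the linear reflection exchanging $p_i$ and $p_l$. Then (14) gives
$$\delta\,|b_l-\rho_{il}b_i|^2\le C\big(\|f_i\|^2+\|f_l\|^2\big).$$

Compose the three reflections around the triangle, starting at $p_i$. The product fixes $p_i$ and has determinant $-1$, so it sends $v_i$ to $-v_i$. It therefore moves $b_i$ by $2|b_i\cdot v_i|$. By the triangle inequality,
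$$\delta\sum_i(b_i\cdot v_i)^2\le C_0\sum_i\|f_i\|^2,$$
where $C_0$ is an absolute constant that does not depend on $c$.

Take $c=1/(18C_0)$. Then the sum of (15) over $i$ is nonnegative for large $R$. Thus $\lambda_3(w)\ge1$. ∎

**Proof of Theorem B.** Fix $D$ and $w$ from Proposition 7, and put $N=n-2$. The complement of a circle in $S^n$ is conformal to $\mathbb H^2\times S^N$. Rescale this product so that the sphere has radius $\sqrt N$. The hyperbolic metric then takes the form $\varrho^2|dy|^2$, with $\varrho=(1-|y|^2/(4N))^{-1}$.

For large $N$, Lemma 6 applies to $\Omega=D\times S^N$ with the metric
$$g=w^{2/N}\big(\varrho^2|dy|^2+Ng_{S^N}\big).$$
Its volume is $(1+o(1))N^{N/2}\sigma_N$. Separating variables, its Neumann spectrum is given by the quotients
$$\frac{\int_D(|\nabla\phi|^2+\ell\varrho^2\phi^2)\,w}{\int_D\phi^2\varrho^2\,w^{1+2/N}},$$
where $\ell$ runs over the eigenvalues of the sphere of radius $\sqrt N$. The value $\ell=0$ occurs once, and all other values are at least $1$.

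For $\ell=0$, the eigenvalue of index $3$ tends to $\lambda_3(w)>1$.

For $\ell=1$, the limiting problem has the simple lowest eigenvalue $1$, with constant eigenfunction. Now $\varrho^2=1+O(1/N)$ and $w^{2/N}=1+\frac2N\log w+O(N^{-2})$. In first-order perturbation theory the two contributions of $\varrho^2$ cancel, so the lowest eigenvalue is
$$1+\frac{2\mathcal H(w)}N+o(1/N).$$
Larger values of $\ell$ give larger eigenvalues. Hence this expression is a lower bound for $\lambda_3(\Omega,g)$ when $N$ is large.

By (5), $n^{n/2}\sigma_n\sim2\pi e\,N^{N/2}\sigma_N$. Therefore
$$\liminf_{n\to\infty}\frac{\Lambda_3(n)^{n/2}}{n^{n/2}\sigma_n}\ge\frac{e^{\mathcal H(w)}}{2\pi e}>3 .$$
Strict inequality in (2) for all $k\ge3$ follows from (1). Equality for $k\le2$ is proved in [EI, Kim]. ∎

## 7. Remarks

**Neumann eigenvalues.** By Lemma 6, the upper bounds of Theorem A hold for the Neumann eigenvalues of all bounded Lipschitz domains in $\mathbb R^n$, $S^n$ and $\mathbb H^n$. For $k$ polynomial in $n$, they bound the normalized eigenvalue independently of the dimension. Kröger's Euclidean bound [Kr] is of order $n$ in this range.

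**The factor $C_\varepsilon$ is needed, even as $n\to\infty$.** For large $n$, separation of variables shows that the unit ball has Neumann eigenvalue $\lambda_{n+1}\ge2n$. So $\liminf\Lambda_{n+1}(n)\ge4\pi e$, whereas $\bar\lambda_{n+1}(g_0)\to2\pi e$.

**Maximizers.** According to the existence theory in the preprints [P2, V], $\Lambda_k(n)$ is attained on a disjoint union of spheres with metrics induced by $n$-harmonic maps. Each component maximizes some $\bar\lambda_{k_i}$, and $\sum k_i=k$. For $k=3$ and $n\ge n_0$, Theorem B and [EI, Kim] exclude more than one component. Granting that theory, $\Lambda_3(n)$ is attained by a non-round, possibly degenerate, conformal metric on $S^n$ itself.

## References

[AR] A. Andoni, I. Razenshteyn, *Optimal data-dependent hashing for approximate near neighbors*, STOC 2015.

[CE] B. Colbois, A. El Soufi, *Extremal eigenvalues of the Laplacian in a conformal class of metrics: the "conformal spectrum"*, Ann. Global Anal. Geom. 24 (2003).

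[CdV] Y. Colin de Verdière, *Sur la multiplicité de la première valeur propre non nulle du laplacien*, Comment. Math. Helv. 61 (1986).

[CFM] D. Cordero-Erausquelin, M. Fradelizi, B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004).

[DTG] G. De Palma, D. Trevisan, V. Giovannetti, *The one-mode quantum-limited Gaussian attenuator and amplifier have Gaussian maximizers*, arXiv:1610.09967.

[EI] A. El Soufi, S. Ilias, *Immersions minimales, première valeur propre du laplacien et volume conforme*, Math. Ann. 275 (1986).

[GN] Y. Geng, C. Nair, *The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages*, IEEE Trans. Inform. Theory 60 (2014).

[GNP] A. Girouard, N. Nadirashvili, I. Polterovich, *Maximization of the second positive Neumann eigenvalue for planar domains*, J. Differential Geom. 83 (2009).

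[GNY] A. Grigor'yan, Y. Netrusov, S.-T. Yau, *Eigenvalues of elliptic operators and geometric applications*, Surv. Differ. Geom. IX (2004).

[Ha] A. Hassannezhad, *Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem*, J. Funct. Anal. 261 (2011).

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris 270 (1970).

[KNPP] M. Karpukhin, N. Nadirashvili, A. Penskoi, I. Polterovich, *An isoperimetric inequality for Laplace eigenvalues on the sphere*, J. Differential Geom. 118 (2021).

[Kim] H. N. Kim, *Maximization of the second Laplacian eigenvalue on the sphere*, Proc. Amer. Math. Soc. 150 (2022).

[King] C. King, *Maximal p-norms of entanglement breaking channels*, Quantum Inf. Comput. 3 (2003).

[Kok] G. Kokarev, *Conformal volume and eigenvalue problems*, arXiv:1712.08150.

[Kor] N. Korevaar, *Upper bounds for eigenvalues of conformal metrics*, J. Differential Geom. 37 (1993).

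[Kr] P. Kröger, *Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space*, J. Funct. Anal. 106 (1992).

[L] E. H. Lieb, *Gaussian kernels have only Gaussian maximizers*, Invent. Math. 102 (1990).

[N] N. Nadirashvili, *Isoperimetric inequality for the second eigenvalue of a sphere*, J. Differential Geom. 61 (2002).

[P1] R. Petrides, *Maximization of the second conformal eigenvalue of spheres*, Proc. Amer. Math. Soc. 142 (2014).

[P2] R. Petrides, *Maximizing one Laplace eigenvalue on n-dimensional manifolds*, arXiv:2211.15636.

[V] D. Vinokurov, *Eigenvalue optimization in higher dimensions and p-harmonic maps*, arXiv:2601.17896.
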